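# Asymptotic nilpotency implies nilpotency on free groups and on groups of subexponential growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salo proved that a cellular automaton on $A^{\mathbb Z^d}$ whose orbits all converge to the zero configuration is nilpotent. Salo and Törmä extended this to a class of elementary amenable groups and left the case of free groups open. We prove it for free groups, for all groups of subexponential growth, and for all residually finite groups built from these by subgroups, extensions and directed unions. The result holds on every subshift of finite type with dense finite configurations.

## 1. Introduction

Let $G$ be a group and $A$ a finite alphabet with $|A|\ge2$ and a distinguished symbol $0$. The group acts on $A^G$ by $(gx)(h)=x(g^{-1}h)$. A *subshift* is a closed invariant set $X\subseteq A^G$. A *cellular automaton* on $X$ is a continuous equivariant map $f:X\to X$.

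Suppose $X$ contains the all-zero configuration $\mathbf 0$. Call $f$ *asymptotically nilpotent* if $f^t(x)\to\mathbf 0$ for every $x\in X$, and *nilpotent* if $f^t(X)=\{\mathbf 0\}$ for some $t$. The group $G$ is *nil-rigid* if the two notions coincide on every full shift $A^G$.

The *support* of $x$ is the set of its nonzero cells, and $x$ is *finite* if its support is finite. We write $x1_C$ for the configuration equal to $x$ on $C$ and to $0$ elsewhere.

Given a finite set $M\ni 1$, join two elements of $G$ if they lie in a common translate $gM$. Call $X$ *$0$-gluing* if, for some $M$,

> **(G)** a configuration $x$ lies in $X$ if and only if $x1_C\in X$ for every connected component $C$ of its support.

This is the form that the $0$-gluing property of [10] takes for subshifts. It persists when $M$ is enlarged. Every subshift of finite type containing $\mathbf 0$ is $0$-gluing: take for $M$ a defining window, and note that each $gM$ meets at most one component of the support.

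### Previous results

* Guillon and Richard [4] proved that $\mathbb Z$ is nil-rigid.
* Salo [8] proved that $\mathbb Z^d$ is nil-rigid, and more generally treated $\mathbb Z^d$-subshifts of finite type with dense finite configurations. He asked whether every finitely generated group is nil-rigid.
* The strongest result I know is due to Salo and Törmä [10]. They assume that every finitely generated subgroup of $G$ is residually finite and has a finite subnormal series with locally virtually abelian factors. They prove that asymptotic nilpotency then implies nilpotency on every expansive $0$-gluing $G$-system with dense homoclinic points. These groups are all elementary amenable, and [10] leaves the case of free groups open.
* Salo [9] treated cellular automata on a regular tree that commute with *all* automorphisms of the tree. He asked whether commuting with some simply transitive group of automorphisms suffices.

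### New results

Let $\mathcal C$ be the smallest class of groups that contains all finitely generated free groups and all finitely generated groups of subexponential growth, and is closed under subgroups, extensions and directed unions.

**Theorem A.** *Suppose that every finitely generated subgroup of $G$ either has subexponential growth, or is residually finite and belongs to $\mathcal C$. Let $X\subseteq A^G$ be a $0$-gluing subshift in which finite configurations are dense, for example the full shift. Then every asymptotically nilpotent cellular automaton on $X$ is nilpotent.*

The class $\mathcal C$ contains the finite groups, so it is closed under finite-index overgroups. In particular, the following groups are nil-rigid.

1. **All free and virtually free groups.** This answers the question of [10]. Applied to $\mathbb Z_2*\dots*\mathbb Z_2$, it also answers Question 1 of [9].
2. **All groups of intermediate growth**, such as Grigorchuk's group. Residual finiteness is not needed here.
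3. **All residually finite elementary amenable groups.** Elementary amenable groups lie in $\mathcal C$ by [2]. Hence Theorem A applies to every group in the theorem of [10] quoted above.
4. **Surface groups, braid groups and right-angled Artin groups.** These are residually finite and virtually poly-free (see [7] for the last family). So are the groups that virtually embed in a right-angled Artin group, such as fundamental groups of closed hyperbolic 3-manifolds [1].

To my knowledge, no nonamenable group and no group of intermediate growth was previously known to be nil-rigid. Theorem A does not settle Salo's question for all groups; for instance, it says nothing about $\mathrm{SL}_3(\mathbb Z)$. Unlike [10], this paper treats only subshifts.

There are two new arguments. For subexponential growth, a Peierls-type count shows that the late activity of a random configuration does not percolate (Sections 3 and 4). For free groups, we cut periodic orbits into infinite mortal pieces that avoid one end of the tree, and keep these pieces apart using subgroup separability (Section 5).

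Lemmas 2(a), 3 and 5 adapt arguments of Guillon and Richard [3, 4]. Periodization comes from [8]. Our notion of confinement and Section 6 are a simplified version of the tiered systems and the extension argument of [10]. Apart from textbook facts, the proof of Theorem A uses only the following result.

**Hall's theorem** [5, 6]. *Every finitely generated subgroup of a free group is an intersection of subgroups of finite index.*

## 2. Preliminaries

We use a framework that is stable under passing to subgroups and to periodic configurations.

### Networks

A *network* consists of a set $\Omega$ of cells, finite sets $M_u\subseteq\Omega$ with $u\in M_u$ for $u\in\Omega$, and a map $f:A^\Omega\to A^\Omega$. We require that each cell lies in only finitely many $M_u$, that $f(x)(u)$ depends only on $x|_{M_u}$, and that $f(\mathbf 0)=\mathbf 0$.

Two distinct cells are *adjacent* if they lie in a common $M_u$. The distance $d$, the closed $r$-neighbourhoods $B(E,r)$, and connectedness refer to this locally finite graph. Thus $f^t(x)(u)$ depends only on $x|_{B(u,t)}$, and $\operatorname{supp}f^t(x)\subseteq B(\operatorname{supp}x,t)$.

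For an initial configuration $x$ we write
$$y_s=f^s(x),\qquad Y_s=\operatorname{supp}y_s,\qquad S_t=\bigcup_{s\ge t}Y_s .$$
The cells of $Y_s$ are *active* at time $s$. We say that $x$ *visits* $E$ at time $s$ if $Y_s\cap E\neq\emptyset$, and that $x$ is *mortal* if $y_s=\mathbf 0$ for some $s$.

A *region starting at $t$* is a set $R\subseteq\Omega\times\{t,t+1,\dots\}$ such that $(u,s+1)\in R$ and $s\ge t$ imply $M_u\times\{s\}\subseteq R$. For such a region and a configuration $w$, put
$$\operatorname{act}(w,R)=\{u: f^{s-t}(w)(u)\ne0\text{ for some }s\text{ with }(u,s)\in R\}.$$

**Lemma 1 (cutting).** *Let $R$ be a region starting at $t$, and let $C$ be a union of components of $\operatorname{act}(y_t,R)$. Then*
$$f^{s-t}(y_t1_C)(u)=(y_s1_C)(u)\qquad\text{for all }(u,s)\in R.$$
*In particular, $C=\operatorname{act}(y_t1_C,R)$.*

*Proof.* We use induction on $s$, the case $s=t$ being trivial. Let $(u,s+1)\in R$ with $s\ge t$. By induction, it suffices to show that $f(y_s1_C)(u)=(y_{s+1}1_C)(u)$.

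If $M_u$ misses $C$, both sides are $0$. Otherwise $M_u\cap\operatorname{act}(y_t,R)\subseteq C$, because $M_u$ is a clique. Then $y_s1_C=y_s$ on $M_u$, so the left side is $y_{s+1}(u)$. If this value is nonzero, then $u\in M_u\cap \operatorname{act}(y_t,R)\subseteq C$. So the two sides agree. ∎

### Systems

A *system* is a network together with a closed set $X\subseteq A^\Omega$ such that $f(X)\subseteq X$, condition (G) holds, and

> **(AN)** for each $x\in X$, each cell is active only finitely many times.

Call two sets *apart* if their distance is at least $2$. We will use two consequences of the definitions.

*Sums.* If configurations $x_i\in X$ have pairwise apart supports, their superposition $\sum_i x_i$ lies in $X$ by (G). If the supports of the $f^t(x_i)$ are pairwise apart for every $t$, then $f^t(\sum x_i)=\sum f^t(x_i)$. Indeed, at each time each $M_u$ meets at most one of these supports.

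*Pieces.* Let $x\in X$ and let $C$ be a component of $S_t$. By (G) and Lemma 1 with $R=\Omega\times\{t,t+1,\dots\}$,
$$y_t1_C\in X\qquad\text{and}\qquad f^j(y_t1_C)=y_{t+j}1_C\quad(j\ge0).\tag{1}$$

**Lemma 2.** *In a system the following hold.*

*(a) For every finite $W\subseteq\Omega$ there is $n$ such that every $x\in X$ satisfies $f^t(x)|_W=0$ for some $t\le n$.*

*(b) For every cell $u$, every $\delta>0$ and all sufficiently large $L$, in every orbit in $X$ the cell $u$ is active at most $\delta L$ times among any $L$ consecutive times.*

*Proof.* (a) The open sets $\{x:f^t(x)|_W=0\}$ cover the compact space $X$.

(b) For $\ell\geq1$, let $O_\ell$ be the open set of $x\in X$ for which $u$ is active at most $\delta\ell/2$ times in $[0,\ell)$. By (AN) and compactness, $X=O_1\cup\dots\cup O_{\ell^*}$ for some $\ell^*$. So any time interval of length $L$ can be cut greedily into blocks in which $u$ is active at most a fraction $\delta/2$ of the time, and a remainder shorter than $\ell^*$. Every $L\ge2\ell^*/\delta$ therefore works. ∎

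**Lemma 3 (nesting).** *In a system, consider a family of subsets of $\Omega$, called small, that contains the finite sets and is closed under subsets, finite unions and $Z\mapsto B(Z,1)$. For every finite $E\subseteq\Omega$ there is a small set $Z$ such that no mortal $x\in X$ with small support disjoint from $Z$ ever visits $E$.*

*Proof.* Suppose not. We choose mortal configurations $x_1,x_2,\dots\in X$ with small supports. Given $x_1,\dots,x_{j-1}$, take $T_j\ge j$ with $f^{T_j}(x_i)=\mathbf 0$ for all $i<j$. Choose $x_j$ so that it visits $E$ and its support misses the small set
$$B\Big(E\cup\bigcup_{i<j}\operatorname{supp}x_i,\ 2T_j+1\Big).$$
For $i<j$, the supports of $f^t(x_i)$ and $f^t(x_j)$ are apart for $t\le T_j$, and the first is empty afterwards. Hence $\sum x_j$ lies in $X$ and evolves as the sum of the orbits. Since $x_j$ visits $E$ at a time greater than $j$, this contradicts (AN). ∎

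**Corollary 4.** *For every finite $E$ there is $\tau$ such that no finite mortal $x\in X$ visits $E$ after time $\tau$.*

*Proof.* Apply Lemma 3 to the family of finite sets. Let $\tau$ be given by Lemma 2(a) for the resulting set $Z$. For some $t\le\tau$, the finite mortal configuration $f^t(x)$ vanishes on $Z$, so it never visits $E$. ∎

### Group actions and seeds

A *$K$-system* is a system with a free action of a group $K$ on $\Omega$ such that $M_{ku}=kM_u$, $kX=X$, and $f$ commutes with $K$ on $A^\Omega$. By freeness, $\{k:kE\cap W\ne\emptyset\}$ is finite whenever $E$ and $W$ are finite.

A *seed* is a nonzero finite configuration $z\in X$. Fix a seed and put
$$\Delta=\{k\in K: d(\operatorname{supp}z,\,k\operatorname{supp}z)\le1\}.$$
This set is finite and symmetric, and contains $1$. Call $D\subseteq K$ *separated* if $k^{-1}k'\notin\Delta$ for all distinct $k,k'\in D$. In that case
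$$z_D=\sum_{k\in D}kz\in X .$$
The separated sets form a closed subset of $\{0,1\}^K$, on which $D\mapsto z_D$ is continuous and equivariant.

**Definition.** A seed $z$ is *$K$-confined* if there is a finite $E\subseteq\Omega$ such that, for all separated $D\subseteq K$, the configuration $z_D$ visits no cell outside $KE$. A group $K$ is *rigid* if, in every $K$-system, every $K$-confined seed is mortal.

We always enlarge a confining set $E$ so that $\operatorname{supp}z\subseteq E$. By continuity, it suffices to check confinement for finite $D$.

**Lemma 5 (blocking patterns).** *Let $z$ be a seed and let $W\subseteq\Omega$ be finite. There are $N\ge0$, a nonempty finite set $J\subseteq K$ and a separated set $D_0\subseteq J$ with the following property. If $D$ is separated, $k\in K$ and $D\cap kJ=kD_0$, then $z_D$ does not visit $kW$ at any time $t\ge N$.*

*Proof.* For each $N$, the separated sets $D$ such that $z_D$ does not visit $W$ at times $t\geq N$ form a closed set. By (AN), these closed sets cover the compact space of separated sets. By Baire's theorem, one of them contains a nonempty relative cylinder $\{D:D\cap J=D_0\}$. This proves the case $k=1$, and equivariance gives the rest. ∎

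**Lemma 6 (periodization).** *Let $P,F\subseteq K$ be finite, with $P$ separated. Suppose a subgroup $H$ contains no nonidentity element of $P\Delta P^{-1}\cup FP^{-1}$. Then the sets $hP$, $h\in H$, are pairwise disjoint, $HP$ is separated, and $HP\cap F=P\cap F$.*

*Proof.* Let $h,h'\in H$ and $p,p'\in P$. If $(hp)^{-1}h'p'\in\Delta$, then $h^{-1}h'\in P\Delta P^{-1}$. So $h=h'$, and then $p=p'$. If $hp\in F$, then $h\in FP^{-1}$, so $h=1$. ∎

## 3. Late activity does not percolate

No group action is needed in this section.

**Theorem B.** *Consider a network in which $\beta(r)=\sup_u|B(u,r)|$ is finite and $\log\beta(r)=o(r)$. Let $x$ be a random initial configuration satisfying the following conditions.*

* **(H1)** *For every $\delta>0$ there is $L\geq 1$ such that, for every outcome, every cell is active at most $\delta L$ times among any $L$ consecutive times.*
* **(H2)** *There are $N\geq0$ and $c>0$ such that $\mathbb P(C\subseteq S_N)\le e^{-c|C|}$ for every finite set $C$.*

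*Then there is $T$ such that, for every cell $o$, almost surely $o$ does not lie in an infinite component of $S_T$.*

The constant $c$ may be tiny, so a union bound over all connected sets fails. Instead we use Lemma 1 to reconstruct a large visited set from one sparse time slice. Subexponential growth ensures that there are few sparse slices.

Fix a cell $o$; no constant below depends on it. Call a set *$(m,\delta)$-sparse* if it has at most $\delta m$ cells and lies in a connected set of at most $m$ cells that contains $o$. A configuration is $(m,\delta)$-sparse if its support is.

**Lemma 7.** *For every $\eta>0$ there is $\delta(\eta)\in(0,1)$ such that, for all $m\ge1$, there are at most $e^{\eta m}$ configurations that are $(m,\delta(\eta))$-sparse. The same bound holds for sets.*

*Proof.* Put $\lambda=\eta/4$ and $\sigma=\sum_{r\ge0}\beta(r)e^{-\lambda r}<\infty$. Then $\sum_v e^{-\lambda d(u,v)}\le\sigma$ for every $u$.

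A connected set of at most $m$ cells containing $o$ is covered by a walk from $o$ of length at most $2m$, obtained by going around a spanning tree. So an $(m,\delta)$-sparse set of size $j$ can be listed as $v_1,\dots,v_j$ with
$$\sum_{i=1}^j d(v_{i-1},v_i)\le2m,\qquad v_0=o.$$
The number of such lists is at most
$$e^{2\lambda m}\sum_{v_1,\dots,v_j}\ \prod_{i=1}^j e^{-\lambda d(v_{i-1},v_i)}\le e^{\eta m/2}\sigma^j .$$
The number of $(m,\delta)$-sparse configurations is therefore at most
$$e^{\eta m/2}\sum_{0\le j\le\delta m}(|A|\sigma)^j\le e^{\eta m/2}(2|A|\sigma)^{\delta m}.$$
Choose $\delta\in(0,1)$ with $(2|A|\sigma)^\delta\le e^{\eta/2}$. ∎

**Lemma 8.** *For every $\alpha\in(0,1)$ there is $T\ge N$ such that, almost surely, only finitely many finite connected sets $U\ni o$ satisfy $|U\cap Y_T|\ge\alpha|U|$.*

*Proof.* Choose constants in the following order.

* Put $\eta=c\alpha/8$ and $\delta=\delta(\eta)$.
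* Take an integer $\ell\ge3/\delta$, and let $L$ be given by (H1) for $\delta/2$.
* By subexponential growth, take an integer $p\geq1$ with $\alpha 2^p>\beta(\ell+pL)$.
* Put $T=N+pL$.

Suppose that $U\ni o$ is connected, $|U|=m\ge\ell$, and $|U\cap Y_T|\ge\alpha m$.

*Step 1: a cone with a short description.* Take every $\ell$-th cell of a walk in $U$ of length at most $2m$ that covers $U$. This gives $Q\subseteq U$ with
$$U\subseteq B(Q,\ell),\qquad |Q|\le 2m/\ell+1\le\delta m .$$
For $N\le t\le T$, the set
$$R_{t,Q}=\{(u,s): t\le s\le T,\ d(u,Q)\le\ell+T-s\}$$
is a region starting at $t$. Let $C_t$ be the union of those components of $\operatorname{act}(y_t,R_{t,Q})$ that meet $U$. Then
$$S_N\supseteq C_N\supseteq C_{N+1}\supseteq\dots\supseteq C_T\supseteq U\cap Y_T .$$

*Step 2: a sparse slice.* We have
$$|C_N|\le m\,\beta(\ell+pL)<2^p\alpha m\le 2^p|C_T|.$$
So $|C_a|\le2|C_{a+L}|$ for some $a=N+iL$ with $0\le i<p$. Summing (H1) over the cells of $C_a$ gives
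$$\sum_{t=a}^{a+L-1}|Y_t\cap C_a|\le\tfrac12\delta L|C_a|.$$
Hence some $t\in[a,a+L)$ satisfies
$$|Y_t\cap C_t|\le\tfrac12\delta|C_a|\le\delta|C_{a+L}|\le\delta|C_t| .$$

Fix this $t$. Put $w=y_t1_{C_t}$ and $n=|U\cup C_t|\ge m$. The set $U\cup C_t$ is connected and contains $o$, so both $Q$ and $w$ are $(n,\delta)$-sparse. Since $|C_t|\ge\alpha m$, we have $n\le m+|C_t|\le 2|C_t|/\alpha$. Together with Lemma 1, this gives
$$C_t=\operatorname{act}(w,R_{t,Q}),\qquad |C_t|\ge\alpha n/2 .$$

*Step 3: the union bound.* For each $n$, let $\mathcal F_n$ be the family of all sets of size at least $\alpha n/2$ of the form $\operatorname{act}(w,R_{t,Q})$, where $N\le t\le T$ and both $Q$ and $w$ are $(n,\delta)$-sparse. This is a deterministic family of finite sets. By Lemma 7, it has at most $(T+1)e^{2\eta n}$ members. By (H2),
$$\mathbb P(\text{some member of }\mathcal F_n\text{ is contained in }S_N)\le (T+1)e^{2\eta n-c\alpha n/2}=(T+1)e^{-c\alpha n/4}.$$
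By Borel–Cantelli, almost surely this event occurs for only finitely many $n$.

Steps 1 and 2 show that each $U$ as above makes the event occur for some $n\ge|U|$. So the sizes of such sets $U$ are almost surely bounded. Local finiteness finishes the proof. ∎

*Proof of Theorem B.* Put $\alpha=\delta(c/2)$ and take $T$ from Lemma 8. For $r\ge T$, consider the finite region
$$R^r=\{(u,s): s\ge T,\ d(u,o)\le r-s\},$$
which starts at $T$.

Let $\mathcal G_m$ be the family of all sets of size exactly $m$ of the form $\operatorname{act}(w,R^r)$, where $w$ is $(m,\alpha)$-sparse and $r\geq T$ is arbitrary. For fixed $w$, the sets $\operatorname{act}(w,R^r)$ increase with $r$, so they include at most one set of size $m$. Hence $|\mathcal G_m|\le e^{cm/2}$. By (H2) and Borel–Cantelli, almost surely $S_N$ contains a member of $\mathcal G_m$ for only finitely many $m$.

Take an outcome for which this and the conclusion of Lemma 8 both hold. Suppose $o$ lies in an infinite component of $S_T$. For large $r$, let $C^r$ be the component of $o$ in the finite set $\operatorname{act}(y_T,R^r)$. Every finite path in $S_T$ starting at $o$ eventually lies in $C^r$, so $m_r=|C^r|\to\infty$.

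By Lemma 8, $y_T1_{C^r}$ is $(m_r,\alpha)$-sparse for large $r$. Lemma 1 then gives $C^r\in\mathcal G_{m_r}$. But $C^r\subseteq S_T\subseteq S_N$, a contradiction. ∎

## 4. Groups of subexponential growth

**Proposition 9.** *Every finitely generated group $K$ of subexponential growth is rigid.*

*Proof.* Let $z$ be a $K$-confined seed with confining set $E$. Let $\omega\subseteq K$ contain each element independently with probability $1/2$. Put
$$D(\omega)=\{k\in\omega:\omega\cap k\Delta=\{k\}\},\qquad x=z_{D(\omega)}.$$
The set $D(\omega)$ is separated and depends continuously on $\omega$. The orbit of $x$ is supported in $V=KE$.

Make $V$ into a network, with neighbourhoods $B(u,1)\cap V$ and with the map "extend by zero, apply $f$, restrict to $V$". The orbit of $x$ is the same in both networks. Cells of $V$ that are adjacent in $\Omega$ remain adjacent. Cells adjacent in the new network are at distance at most $2$ in $\Omega$. We check the hypotheses of Theorem B for the new network.

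*Growth.* The set $\Sigma=\{k:d(E,kE)\le2\}$ is finite. A ball of radius $r$ around a cell of $kE$ lies in $k\Sigma^rE$. So $\beta(r)\le|E|\,|\Sigma^r|=e^{o(r)}$.

*(H1).* Apply Lemma 2(b) to the finitely many cells of $E$, and translate by $K$.

*(H2).* Take $N,J,D_0$ from Lemma 5 with $W=E$. The event
$$\mathcal B_k=\{\omega\cap kJ\Delta=kD_0\}$$
has probability $q=2^{-|J\Delta|}$. Since $D_0$ is separated, $\mathcal B_k$ implies $D(\omega)\cap kJ=kD_0$, and hence $S_N\cap kE=\emptyset$.

For a finite set $C\subseteq V$, there are at least $|C|/|E|$ elements $k$ with $kE\cap C\neq\emptyset$. We can greedily select at least a fraction $|J\Delta|^{-2}$ of them so that the sets $kJ\Delta$ are pairwise disjoint. The corresponding events $\mathcal B_k$ are independent, and each of them rules out $C\subseteq S_N$. Therefore
$$\mathbb P(C\subseteq S_N)\le(1-q)^{|C|/(|E|\,|J\Delta|^2)} .$$

Now take $T$ from Theorem B, and $\tau$ from Corollary 4 for $E$. Put $s=T+\tau+1$. Suppose $z$ is not mortal. Then $f^s(z)(ko)\ne0$ for some $k\in K$ and $o\in E$. Thus the open event $\{y_s(o)\ne0\}$ contains $\omega=\{k^{-1}\}$, and so has positive probability.

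By Theorem B, there is an outcome in this event for which the component $C$ of $o$ in $S_T$, taken in $\Omega$, is finite. By (1) and (AN), $y_T1_C$ is a finite mortal configuration in $X$. It visits $E$ at time $\tau+1$, which contradicts the choice of $\tau$. ∎

## 5. Free groups

**Proposition 10.** *Every finitely generated free group $K$ is rigid.*

*Proof.* Fix a basis of $K$. Write $|k|$ for word length and $K_r=\{k:|k|\le r\}$. The group acts on its Cayley tree by left multiplication.

Let $z$ be a $K$-confined seed with confining set $E$, and suppose $z$ is not mortal. Choose $r$ so that
$$d(kE,k'E)\le1\ \Longrightarrow\ |k^{-1}k'|\le r.\tag{2}$$
Take $N,J,D_0$ from Lemma 5 with $W=K_rE$.

*Step 1: an end of the tree.* For each $n$ there is $g_n\in K$ such that $g_nz$ visits $E$ at time $n$. By (AN), no element occurs infinitely often in the sequence $(g_n)$. König's lemma therefore gives an infinite reduced word $\xi$, each prefix of which is a prefix of $g_n$ for infinitely many $n$.

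Let $\xi_i$ be the prefix of $\xi$ of length $i$. Let $U_i\subseteq K$ consist of the elements whose reduced word begins with $\xi_i$. Note that
$$U_i\,k\subseteq U_{i-|k|}\qquad\text{whenever }i\ge|k|.\tag{3}$$

Call a subgroup $\Lambda\le K$ *admissible* if it is finitely generated and disjoint from some $U_i$. Call a subset of $\Omega$ *small* if it lies in a finite union of sets $\Lambda W$, with $\Lambda$ admissible and $W\subseteq\Omega$ finite. The trivial subgroup is admissible, and $B(\Lambda W,1)=\Lambda B(W,1)$. So Lemma 3 applies and gives a small set $Z$ for $E$.

We obtain a contradiction by constructing a mortal $w\in X$ that visits $E$ and has small support disjoint from $Z$.

*Step 2: a periodic configuration.* Write $B(Z,N)\subseteq\bigcup_j\Lambda_jW_j$, a finite union as above. Put
$$\Theta=\Big\{k\in K: kE\cap\bigcup_j\Lambda_jW_j\ne\emptyset\Big\}.$$
This is a finite union of cosets $\Lambda_jq$. By (3), $\Theta\cap U_i=\emptyset$ for some $i$. Choose $n\ge N$ with $g:=g_n\in U_i$. The finite set
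$$F=\{k\in K:kE\cap B(E,n)\neq\emptyset\}$$
contains $g$.

Choose $m\geq1$ so large that $b=\xi_m$ satisfies $bJ\subseteq U_i$ and $bJ\cap F\Delta=\emptyset$. Then $P=\{g\}\cup bD_0$ is separated, and
$$P\cap\Theta=\emptyset,\qquad P\cap F=\{g\},\qquad P\cap bJ=bD_0 .$$

For each $p\in P$ and each of the finitely many cosets $\Lambda_jq$ forming $\Theta$, we have $pq^{-1}\notin\Lambda_j$. By Hall's theorem, some finite-index subgroup contains $\Lambda_j$ but not $pq^{-1}$. The intersection $H$ of these subgroups has finite index and satisfies $HP\cap\Theta=\emptyset$.

Since $K$ is residually finite, we may shrink $H$, keeping its index finite, so that $b\notin H$ and Lemma 6 applies to $P$ and $F\cup bJ$. Then $D=HP$ is separated, and
$$D\cap\Theta=\emptyset,\qquad D\cap F=\{g\},\qquad D\cap hbJ=hbD_0\quad(h\in H).$$
The orbit of $x=z_D$ has the following properties.

* (i) $x$ is mortal. Indeed, all $y_s$ are $H$-invariant and supported in $KE$, which consists of finitely many $H$-orbits. So (AN) gives $y_s=\mathbf 0$ for large $s$.
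* (ii) Some $o\in E$ is active at time $n$, because $x=gz$ on $B(E,n)$.
* (iii) $Y_N\cap Z=\emptyset$, because $\operatorname{supp}x\subseteq DE$ and $DE$ misses $B(Z,N)$.
* (iv) $S_N\cap HbK_rE=\emptyset$, by Lemma 5.

*Step 3: cutting out a small piece.* Let $C$ be the component of $o$ in $S_N$, and put $w=y_N1_C$. By (1) and (i)–(iii), $w$ lies in $X$, is mortal, visits $E$, and vanishes on $Z$. It remains to show that $C$ is small.

Delete the vertices $Hb$ from the Cayley tree, and let $\mathcal T$ be the component of $1$ in what remains. We claim that $C\subseteq\mathcal TE$.

Certainly $o\in\mathcal TE$. Suppose $u\in C\cap kE$ with $k\in\mathcal T$, and let $u'\in C$ be adjacent to $u$. By confinement, $u'\in k'E$ for some $k'\in K$. By (2), the geodesic from $k$ to $k'$ has length at most $r$. If it contained a deleted vertex $hb$, then $k\in hbK_r$, so $u\in HbK_rE$, contrary to (iv). Hence $k'\in\mathcal T$. As $C$ is connected, the claim follows.

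The group $H$ permutes the components of the tree with $Hb$ deleted. Let $\Lambda$ be the stabilizer of $\mathcal T$ in $H$. Two vertices of $\mathcal T$ in the same $H$-orbit are in the same $\Lambda$-orbit. So $\mathcal T=\Lambda P'$ for a finite set $P'$. The group $\Lambda$ acts freely on the tree $\mathcal T$ with a finite quotient graph, so it is finitely generated.

Finally, $\Lambda\subseteq\mathcal T$ because $1\in\mathcal T$, and $\mathcal T\cap U_m=\emptyset$ because $b=\xi_m$ was deleted. Thus $\Lambda$ is admissible, and $C\subseteq\Lambda(P'E)$ is small. This contradicts the choice of $Z$. ∎

## 6. Extensions and the proof of Theorem A

**Lemma 11.** *A $K$-confined seed is $K_0$-confined for some finitely generated subgroup $K_0\le K$.*

*Proof.* Let $E$ be a confining set, and let $K_0$ be generated by the finite set $\{k:d(E,kE)\le1\}$. For separated $D\subseteq K_0$, we show by induction that $f^t(z_D)$ is supported in $K_0E$. This is clear for $t=0$.

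A cell active at time $t+1$ lies in some $kE$ with $k\in K$. It is within distance $1$ of a cell active at time $t$, which lies in some $k_0E$ with $k_0\in K_0$. Hence $k_0^{-1}k\in K_0$, so $k\in K_0$. ∎

We also need quotient systems. Given an $H$-system and a normal subgroup $L'\trianglelefteq H$, identify configurations on the orbit space $L'\backslash\Omega$ with $L'$-invariant configurations on $\Omega$. Take the images of the $M_u$ as neighbourhoods, and restrict $f$ and $X$ to invariant configurations.

The result is an $H/L'$-system, and only (G) needs comment. Adjacent cells have equal or adjacent images. So the preimage of a component of a support in $L'\backslash\Omega$ is a union of components of the lifted support. Hence (G) on $\Omega$ implies (G) on the quotient.

**Lemma 12.** *Let $K$ be residually finite and let $L\trianglelefteq K$. Suppose every finite-index subgroup of $K/L$ is rigid. Then every $K$-confined seed $z$ is $L$-confined.*

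*Proof.* Let $E$ be a confining set for $K$. Call a set small if it lies in finitely many $L$-orbits. By Lemma 3, there is a finite set $W$ such that no mortal configuration in $X$ with small support disjoint from $LW$ visits $E$.

Put $I=\{k:E\cap kW\ne\emptyset\}$, a finite set. We claim that $IE$ is a confining set for $L$.

Otherwise there are a finite separated set $D\subseteq L$ and an element $k\in K\setminus LI$ such that $z_D$ visits $kE$, say at time $n$. Put $P=k^{-1}D\subseteq Lk^{-1}$. Then $z_P$ visits $E$ at time $n$. Since $k\notin LI$ and $L$ is normal, the small set $Lk^{-1}E$ is disjoint from $LW$.

By residual finiteness, choose a finite-index subgroup $H\le K$ to which Lemma 6 applies for $P$ and $F=\{g\in K:gE\cap B(E,n)\neq\emptyset\}$. Put
$$L'=H\cap L,\qquad x=z_{L'P}.$$
Then $x=z_P$ on $B(E,n)$, so $x$ visits $E$. Its support lies in $Lk^{-1}E$. By the choice of $W$, it is not mortal.

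On the other hand, $x$ is a seed of the quotient $H/L'$-system on $L'\backslash\Omega$. Every separated sum of its translates lifts to a configuration $z_{D'}$ with $D'\subseteq HP$. Since $HP$ is separated, the orbit of $z_{D'}$ is supported in $KE$, a finite union of $H$-orbits. So $x$ is $H/L'$-confined.

The group $H/L'\cong HL/L$ has finite index in $K/L$ and is therefore rigid. Hence $x$ is mortal, a contradiction. ∎

**Proposition 13.** *Every residually finite group in $\mathcal C$ is rigid.*

*Proof.* Call a group $Q$ *removable* if it has the following property. Whenever $K$ is residually finite, $\pi:K\to Q$ is a homomorphism, and $z$ is a $K$-confined seed in a $K$-system, the seed $z$ is $L$-confined for some subgroup $L\le\ker\pi$. By Lemma 11, it suffices to check this for finitely generated $K$. We show that every group in $\mathcal C$ is removable.

*The basic groups.* Let $Q$ be finitely generated and either free or of subexponential growth. If $K$ is finitely generated, then every finite-index subgroup of $\pi(K)$ is finitely generated and either free or of subexponential growth. It is rigid by Proposition 9 or 10. Lemma 12 shows that $z$ is $\ker\pi$-confined.

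*Subgroups and directed unions.* Subgroups of removable groups are clearly removable. Directed unions of removable groups are removable, because the image of a finitely generated group lies in one member of the union.

*Extensions.* Suppose $Q_1\trianglelefteq Q$, and both $Q_1$ and $Q/Q_1$ are removable. Using $Q/Q_1$, we find $K_1\le\pi^{-1}(Q_1)$ such that $z$ is $K_1$-confined. The group $K_1$ is residually finite. So removability of $Q_1$ applies to $\pi|_{K_1}$ and gives the required subgroup.

Now let $K\in\mathcal C$ be residually finite, and take $\pi$ to be the identity map of $K$. Every $K$-confined seed is then confined for the trivial group. Its orbit is thus supported in a fixed finite set, and it is mortal by (AN). ∎

*Proof of Theorem A.* Let $f:X\to X$ be asymptotically nilpotent. By continuity, $f(\mathbf 0)=\mathbf 0$. Choose a finite set $M\ni1$ for which (G) holds and on which $f$ has a local rule. Extend this rule arbitrarily to all of $A^M$. With $\Omega=G$ and $M_g=gM$, we obtain a $G$-system.

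Every seed is $G$-confined, since $G$ acts transitively on $\Omega$. By Lemma 11, it is $K$-confined for some finitely generated $K\le G$. By hypothesis and Proposition 9 or 13, $K$ is rigid. So every finite configuration in $X$ is mortal.

Corollary 4 with $E=\{1\}$ now gives $\tau$ such that $f^{\tau+1}(x)(1)=0$ for all finite $x\in X$. By density and continuity, this holds for all $x\in X$. By equivariance, $f^{\tau+1}(X)=\{\mathbf 0\}$. ∎
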